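\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\ko}{\mathcal O}
\newcommand{\kc}{\mathcal C}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
\newcommand{\kq}{\mathcal Q}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\Nbar}{\overline{\mathfrak N}}
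\newcommand{\pr}{\mathrm{pr}}

\title[Stable limits of Kodaira fibrations]{Stable limits of very simple Kodaira fibrations: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29; 14J10, 14D20}

\begin{document}

\begin{abstract}
We give a short construction of the stable degenerations of very simple Galois Kodaira fibrations. Without any vanishing hypothesis, we show that the resulting component is open in the moduli space of stable surfaces at every surface with smooth normalisation. After an explicit \'etale pullback one always gets a connected component. An example shows that Rollenske's theorems on these surfaces are false without such a restriction.
\end{abstract}

\maketitle

\section*{Introduction}

A component $\gN$ of the moduli space $\gM$ of surfaces of general type has a closure $\Nbar$ in the moduli space $\Mbar$ of stable surfaces. One would like to know which surfaces are added, and whether they can be deformed out of $\Nbar$.

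Rollenske \cite{Rol} studied both questions for very simple Galois Kodaira fibrations. These are Galois covers $S\to C\times C$, with group $G$, branched along disjoint graphs of automorphisms. His main statements, numbered as in the arXiv version, are the following.
\begin{enumerate}
\item[(R1)] (Theorem 2.7) $\Nbar$ is an irreducible component of $\Mbar$. Each boundary surface is a $G$-cover $\psi\colon X\to Y$ of an explicit modification of the square of a stable curve. Its normalisation is smooth, and its singularities are
\begin{equation}\label{list}
\begin{gathered}
\{w_1w_2=0\}\subset\IC^3,\qquad \{w_1w_2w_3=0\}\subset\IC^3,\\
\{w_1w_2=w_3w_4=0\}\subset\IC^4.
\end{gathered}
\end{equation}
\item[(R2)] (Theorem 3.11, Corollary 3.12) Write $\psi_*\ko_X=\ko_Y\oplus\kq$. If $\Ext^i(\Omega_Y,\kq)=0$ for $i=0,1$ and all boundary surfaces, or if $G$ is cyclic, then $\Nbar$ is a connected component of $\Mbar$.
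\end{enumerate}

Our purpose is to give a shorter proof, but \emph{the statements cannot be proved as printed, because they are false}. The proof of (R1) takes $\psi$ to be \'etale near the degenerate cusps of $Y$, whereas the covering can have monodromy along the vanishing cycles. We prove the following instead.

\begin{maintheo}
Let $S\to C\times C$ be a very simple Galois Kodaira fibration with arbitrary group $G$.
\begin{enumerate}
\item[(A)] Statement \textup{(R1)} holds, except that the singularities are in general quotients of those in \eqref{list} by finite diagonal groups. They all belong to \eqref{list} if and only if the normalisation is smooth.
\item[(B)] If $X\in\Nbar$ has smooth normalisation, then $\Def_X$ is smooth and $\Nbar$ is a neighbourhood of $[X]$ in $\Mbar$.
\item[(C)] After an explicit \'etale pullback of $S$, all of \textup{(R1)} holds and $\Nbar$ is a connected component of $\Mbar$.
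\item[(D)] There is an example with $G=\IZ/2$, satisfying the vanishing hypothesis of \textup{(R2)}, in which a boundary surface has singular normalisation and is not a local complete intersection, and $\Nbar$ is not a connected component of $\Mbar$.
\end{enumerate}
\end{maintheo}

By (B), the conclusion of (R2) holds whenever that of (R1) does, with no hypothesis on $G$ or $\kq$.

In Section \ref{deg} we prove (A) by writing the stable family down in monomial charts, so semistable reduction of surfaces and canonical models are not needed. In Section \ref{defo} we prove (B) and (C). A single estimate for the dimension of $\Ext^1(\Omega_X,\ko_X)$ replaces the deformation theory of maps and pairs used in \cite{Rol}. Section \ref{example} contains (D) and is not used elsewhere.

We use no result of \cite{Rol}, but the surface $Y$ and the analysis of graphs through a node come from there; the latter is credited there to Catanese. Our construction of $Y$ is a case of Knudsen's stabilisation \cite{Knu}. Extracting roots to remove monodromy is Abhyankar's lemma, which Abramovich and Vistoli \cite{AV} use in a similar way for fibred surfaces. Quotients of degenerate cusps also occur for surfaces isogenous to a product \cite{vO,Liu}, and Liu's openness theorem for those surfaces excludes the diagonal ones. The idea that semipositivity forces a fibration to deform is taken from Patakfalvi \cite{Pat}; we need only Fujita's classical theorem. The cover in (C) is that of Looijenga \cite{Loo}. That $\gN$ is a component of $\gM$ is due to Catanese and Rollenske \cite{CR}, and is reproved along the way.

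\section{Preparations}

\subsection{Moduli spaces and standard facts}\label{facts}
We work over $\IC$ in the analytic topology and use the following results.

\begin{itemize}
\item \emph{Stable surfaces} \cite{KSB,Kol}. A projective surface is stable if it is slc and its canonical divisor is ample. A flat proper family is admissible if the reflexive powers of its relative canonical sheaf are flat and commute with base change. Stability is open in such families, and the coarse moduli space $\Mbar$ is separated and contains $\gM$ as an open subset. If a stable surface $X$ is a local complete intersection, the germ of $\Mbar$ at $[X]$ is $\Def_X/\Aut(X)$. The tangent space of $\Def_X$ is the middle term of the exact sequence
\begin{equation}\label{ltg}
0\to H^1(\kt_X)\to\Ext^1(\Omega_X,\ko_X)\to H^0(\kt^1_X),
\end{equation}
where $\kt_X$ is the tangent sheaf and $\kt^1_X=\mathcal Ext^1(\Omega_X,\ko_X)$.

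\item \emph{Curves with automorphisms} \cite[Chapter XI]{ACG}, \cite[Section 2.1]{Liu}. Let a finite group $H$ act on a stable curve $C_0$, with $k$ orbits of nodes. Let $\kc\to T$ be the Kuranishi family restricted to the fixed locus of $H$, and assume that its general fibre is smooth. Then $T$ is a polydisc with
\begin{equation}\label{dimT}
\dim T=k+\dim H^1(\kt_{C_0})^H .
\end{equation}
At the nodes in the $j$-th orbit, $\kc$ has the equation $x_1x_2=t_j$, where $t_1,\dots,t_k$ are part of a coordinate system on $T$. We fix these coordinates so that the elements of $H$ are given by
\[(x_1,x_2)\mapsto(\zeta x_1,\zeta^{-1}x_2)\quad\text{or}\quad(x_1,x_2)\mapsto(\zeta x_2,\zeta^{-1}x_1).\]
An element fixing a smooth point of $C_0$ fixes a local section through it. We put $T^*=\{t_1\cdots t_k\neq0\}$. Every sequence of smooth $H$-curves of fixed genus $g\geq2$ has a subsequence consisting of fibres of one such family over points tending to $0$.

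\item \emph{Semipositivity} \cite{Fuj}. Let $f$ be a map with connected fibres from a smooth projective surface onto a smooth curve. Then $R^1f_*\ko$ is the dual of a nef vector bundle. In particular, $L\otimes R^1f_*\ko$ has no non-zero sections if $\deg L<0$.

\item \emph{Coverings}. A finite \'etale cover of a dense Zariski open subset of a normal complex space extends uniquely to a finite normal cover \cite{GR}. Pullback along a finite surjective map of smooth curves is injective on the cohomology of line bundles, because of the trace map.
\end{itemize}

\subsection{Very simple Galois Kodaira fibrations}
\begin{defin}
Let $C$ be a smooth projective curve of genus $g\geq2$. A \emph{very simple Galois Kodaira fibration} is a Galois cover $\psi\colon S\to C\times C$ by a smooth surface, such that both maps $S\to C$ have connected fibres and the branch divisor is a non-empty disjoint union of graphs $\Gamma_\phi$, $\phi\in\ks\subset\Aut(C)$.
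\end{defin}

Let $G$ be the Galois group and $d_\phi\geq2$ the ramification order over $\Gamma_\phi$. The two maps $S\to C$ are smooth. They are never holomorphic fibre bundles, since
\[K_S^2-2e(S)=|G|(2g-2)\textstyle\sum_\phi(1-d_\phi^{-2})>0.\]
After reparametrising one factor we have $\mathrm{id}\in\ks$. Let $H$ be the group generated by $\ks$.

When $(C,H)$ is deformed through smooth curves, the graphs stay disjoint and the covering can be carried along. We define $\gN\subset\gM$ to be the connected set of all surfaces obtained in this way.

\section{Degenerations}\label{deg}

Fix a family $\kc\to T$ as in Section \ref{facts} whose smooth fibres are deformations of $(C,H)$. We allow $C_0$ to be smooth.

\subsection{Separating the graphs}
\begin{lem}\label{pair}
There is a modification $\pi\colon\ky\to\kc\times_T\kc$, an isomorphism over $T^*$, on which the strict transforms $B_\phi$ of the graphs are disjoint. Near each point of the central fibre $Y_0$, the family $\ky\to T$ has one of the following forms, with $t,t'\in\{t_1,\dots,t_k\}$:
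\begin{enumerate}
\item[(a)] smooth, with coordinates $x,s$;
\item[(b)] $z_1z_2=t$, with a further coordinate $s$;
\item[(c)] $z_1z_2z_3=t$;
\item[(d)] $z_1z_2=t$, $z_3z_4=t'$.
\end{enumerate}
The divisor $B=\sum B_\phi$ is locally empty, or equal to $\{s=0\}$ in \textup{(a)} or \textup{(b)}. The divisor $K_{Y_0}+\Delta$ is ample, where $\Delta=\sum(1-1/d_\phi)B_\phi$.
\end{lem}

\begin{proof}
For $\phi\neq\phi'$ in $\ks$, the automorphism $\phi^{-1}\phi'$ has no fixed point on a smooth fibre. So it fixes no smooth point of $C_0$. Nor can it exchange the branches at a node, for it would then fix the points with $x_1=\zeta x_2$. Thus two graphs meet only at pairs of nodes $(p,q)$. After renumbering $y_1,y_2$, the graphs through such a point are
\[\{y_1=\zeta_\phi x_1,\ y_2=\zeta_\phi^{-1}x_2\}\subset\{x_1x_2=y_1y_2=t\}\]
with distinct constants $\zeta_\phi\neq0$.

At every pair of nodes lying on some graph, blow up the ideal $(x_1,y_1)$. This resolves the function $\lambda=y_1/x_1=x_2/y_2$ and changes nothing outside $\{x_1=x_2=y_1=y_2=0\}$. The two charts are
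\begin{equation}\label{charts}
\begin{aligned}
\lambda x_1y_2&=t, &\qquad y_1&=\lambda x_1, &\quad x_2&=\lambda y_2,\\
\mu y_1x_2&=t, & x_1&=\mu y_1, & y_2&=\mu x_2,
\end{aligned}
\end{equation}
where $\mu=1/\lambda$, and $B_\phi=\{\lambda=\zeta_\phi\}$. This gives the local forms.

The exceptional locus $E\subset Y_0$ consists of one $\IP^1$ over each modified point. Of the four branches of $C_0\times C_0$ at that point, the two containing the graphs are blown up. The other two are unchanged and become $\{\lambda=0\}$ and $\{\mu=0\}$.

Since $\pi$ is small, $K_{Y_0}=\pi^*K_{C_0\times C_0}$. By adjunction, $B_\phi\cong C_0$ has normal bundle $\omega_{C_0}^{-1}$ in $Y_0$, so $K_{Y_0}+\Delta$ restricts to $(1+1/d_\phi)K_{C_0}$ on it. On any other irreducible curve, $K_{Y_0}$ and $\Delta$ are both non-negative and one of them is positive. Hence $(K_{Y_0}+\Delta)^2\geq K_{Y_0}^2>0$ on each component, and the Nakai--Moishezon criterion applies.
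\end{proof}

\subsection{Extending the covering}
Let $N$ be a multiple of $|G|$, and consider a base change $T'\to T$ of the form $t_j=\tau_j^{MN}$. In each of the forms (a)--(d) substitute $z_i=u_i^N$ and $s=\sigma^d$, where $d=d_\phi$ on $B_\phi$ and $d=1$ off $B$. This presents $\ky'=\ky\times_TT'$ locally as $U/A$, as follows.
\[
\begin{array}{c|l|l}
&\text{equations of }U&A\\ \hline
\text{(a)}&\text{none}&\mu_d\\
\text{(b)}&u_1u_2=\tau^M&\mu_N\times\mu_d\\
\text{(c)}&u_1u_2u_3=\tau^M&\mu_N^2\\
\text{(d)}&u_1u_2=\tau^M,\ u_3u_4=\tau'^M&\mu_N^2
\end{array}
\]
The group $A$ multiplies the $u_i$ and $\sigma$ by roots of unity and preserves the equations.

\begin{prop}\label{family}
Take a cover in $\gN$ of one fibre of $\ky$ over $T^*$. For suitable $M$ it extends to a $G$-cover $\psi\colon\kx\to\ky'$ such that $\kx\to T'$ is, near $0$, an admissible family of stable surfaces. Locally $\kx=U/A'$, where $A'$ is the kernel of the local monodromy $A\to G$.
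\end{prop}

\begin{proof}
The fibre bundle $(\ky\setminus B)|_{T^*}\to T^*$ gives an exact sequence of fundamental groups $1\to F\to\Pi\to\IZ^k\to1$, and the cover is given by some $\rho\colon F\to G$. Choose a characteristic subgroup $F_0$ of finite index in $F$ inside $\ker\rho$. The group $\Pi/F_0$ is finitely generated with finite commutator subgroup, so its centre has finite index. Hence it has a central torsion-free subgroup $Z$ of finite index. Extend $\rho$ to $F/F_0\times Z$, trivially on $Z$. This extends the cover over $T^*$ after a base change $t_j=v_j^M$.

Now put $v_j=\tau_j^N$ and let $\kx$ be the normal extension over $\ky'$. Before this second base change, the local fundamental group of the complement of $B$ and the singular fibres is free abelian, a loop being determined by the winding numbers of the coordinates. Loops coming from $U$ are products of an $N$-th power and a power of the $d$-fold meridian of $B$. So the cover becomes trivial on $U$, and by normality $\kx$ is locally $U/A'$.

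The ramification order along $B$ is exactly $d$, so $A'$ meets the factor $\mu_d$ trivially. Hence $A'$ acts freely in codimension one on $U$, and
\[\omega^{[m]}_{\kx/T'}=(\omega_{U/T'}^{\otimes m})^{A'}\qquad\text{for all }m\in\IZ.\]
Invariants are a direct summand, so these sheaves are flat over $T'$ with Cohen--Macaulay restriction to the fibres. Thus the family is admissible. By the Hurwitz formula, $K_{\kx/T'}=\psi^*(K_{\ky'/T'}+\Delta)$ is $\mathbb Q$-Cartier and ample on the central fibre $X_0$.

Locally $X_0=U_0/A'$, where $U_0$ is a union of coordinate planes, each preserved by $A$. In codimension one this is smooth or a quotient of $\{u_1u_2=0\}$ by maps $(\zeta u_1,\zeta^{-1}u_2)$, hence normal crossing. The normalisation consists of toric germs $\IC^2/A'$, with the conductor contained in the toric boundary. So $X_0$ is slc.
\end{proof}

\begin{lem}\label{smoothnorm}
The normalisation of $X_0$ is smooth if and only if all its singularities belong to \eqref{list}. In that case $\psi$ is given by $z_i=w_i^{r_i}$ and $s=\sigma^d$, with equal exponents $r_i$ for coordinates in the same equation.
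\end{lem}

\begin{proof}
The singularities \eqref{list} have smooth normalisation. For the converse, note that $A'$ acts faithfully and diagonally on each plane of $U_0$. The quotient of the plane is smooth exactly when $A'$ is the product of its images under the two coordinate characters.

Let $a_i$ be the order of the character of $A'$ on $u_i$. In case (b) we get $A'=\mu_{a_1}\times1$, and in case (d) we get $A'=\mu_{a_1}\times\mu_{a_3}$. In case (c) we get $|A'|=a_1a_2=a_1a_3=a_2a_3$, so the $a_i$ are equal and $A'=\mu_{a_1}^2$. In all cases the invariants are generated by the $w_i=u_i^{a_i}$ and $\sigma$.
\end{proof}

\subsection{The boundary surfaces}
\begin{theo}\label{structure}
Every surface $X_0\in\Nbar$ is the central fibre of a family as in Proposition \ref{family}. If $X_0\notin\gN$, then $C_0$ is singular, $X_0$ is not normal, and the following hold.
\begin{enumerate}
\item[(i)] There are factorisations
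\[X_0\xrightarrow{\psi}Y_0\xrightarrow{\pi}C_0\times C_0,\qquad X_0\xrightarrow{\tilde\pi}Z_0\xrightarrow{\tilde\psi}C_0\times C_0\]
of the same map, where $\psi$ and $\tilde\psi$ are quotients by $G$. The birational map $\pi$ contracts the disjoint union of lines $E$ to degenerate cusps, and $\tilde\pi$ contracts $\psi^{-1}(E)$. The surface $Y_0$ is slc and $Z_0$ is not.
\item[(ii)] If $C_0$ has $n$ components, then $X_0$ has at least $n^2$. Each component of its normalisation has at most cyclic quotient singularities and is a finite cover of a product of smooth curves blown up at finitely many points.
\item[(iii)] The singularities of $X_0$ are quotients of those in \eqref{list} by finite diagonal groups. They all belong to \eqref{list} if and only if the normalisation is smooth.
\end{enumerate}
\end{theo}

\begin{proof}
Let $S_i\in\gN$ converge to $X_0$. Passing to a subsequence, the underlying $H$-curves are fibres of one family $\kc\to T$ over points tending to $0$. Carry the coverings along paths in $T^*$ to a fixed fibre. This fibre has only finitely many $G$-covers branched along $B$, so we may assume that all $S_i$ give the same one. Then the $S_i$ are fibres of one family $\kx\to T'$ over points tending to $0$. Since $\Mbar$ is separated, its central fibre is $X_0$. If $C_0$ is smooth, then $X_0\in\gN$.

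Everything else has been proved above, except the claims on $Z_0$. Define $Z_0$ by the Stein factorisation of $\pi\psi$. As $C_0\times C_0$ is Cohen--Macaulay, $\pi_*\ko_{Y_0}=\ko_{C_0\times C_0}$, and so $Z_0/G=C_0\times C_0$. The curves contracted by $\tilde\pi$ lie in the double locus, and there is at least one. If $Z_0$ were slc, then $K_{X_0}-\tilde\pi^*K_{Z_0}$ would pull back to an effective exceptional divisor on the normalisation of $X_0$. By ampleness this divisor would be positive on every contracted curve. That contradicts the negative definiteness of their intersection matrix.
\end{proof}

\section{Deformations and connected components}\label{defo}

Let $X=X_0\in\Nbar$ have smooth normalisation, and let $f_1,f_2\colon X\to C_0$ be the two projections. Their fibres are connected, by Stein factorisation of the maps from $\kx$ to the normal space $\kc\times_TT'$. We bound the outer terms of \eqref{ltg} by the two summands of \eqref{dimT}.

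\subsection{Deformations of the singularities}
\begin{lem}\label{T1}
We have $h^0(\kt^1_X)\leq k$.
\end{lem}

\begin{proof}
For the three singularities \eqref{list}, the sheaf $\kt^1_X$ is respectively
\[\ko/(w_1,w_2),\quad\ko/(w_1w_2,w_1w_3,w_2w_3),\quad\ko/(w_1,w_2)\oplus\ko/(w_3,w_4),\]
with generators dual to the equations. So it is the direct image of a line bundle on the reduced curve $D'$ obtained from $\operatorname{Sing}X$ by separating the two pairs of axes at the points of type (d).

Each component of $D'$ is contracted to a node by one of the projections, say by $f_1$. By \eqref{charts} and Lemma \ref{smoothnorm}, in every chart along this component the relevant equation is $m_1m_2$, for monomials $m_i$ with $m_i^r=f_1^*x_i$. From chart to chart the $m_i$ change only by roots of unity. So the line bundle has locally constant transition functions, and hence degree $0$, on each component. Therefore $h^0(\kt^1_X)$ is at most the number of connected components of $D'$.

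The curve $D'$ is the union of the fibres $f_i^{-1}(p)$ over the nodes $p$, and each of these stays connected in $D'$. For $\phi\in\ks$, the fibres $f_1^{-1}(p)$ and $f_2^{-1}(\phi(p))$ share the curves lying over the point $(p,\phi(p))$. Since $\ks$ contains the identity and generates $H$, the curve $D'$ has at most $k$ connected components.
\end{proof}

\subsection{Locally trivial deformations}
\begin{lem}\label{H1}
The space $H^1(\kt_X)$ embeds in $H^1(\kt_{C_0})^H$.
\end{lem}

\begin{proof}
Let $\nu\colon\bar X\to X$ be the normalisation, $\bar D\subset\bar X$ the conductor, and $\Theta=\kt_{\bar X}(-\log\bar D)$. Let $\tilde C$ be the normalisation of $C_0$, and $L$ the sheaf of vector fields on $\tilde C$ vanishing over the nodes. Then $L$ is negative on every component and $H^1(L)=H^1(\kt_{C_0})$. We also write $f_i$ for the maps $\bar X\to\tilde C$.

\emph{Step 1: $H^1(\kt_X)$ embeds in $H^1(\Theta)$.}
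A vector field on $X$ is the same as a section of $\Theta$ whose two restrictions to each normalised double curve $D_\alpha$ agree. Taking differences embeds $\nu_*\Theta/\kt_X$ in $\bigoplus_\alpha\kt_{D_\alpha}(-P_\alpha)$, where $P_\alpha$ consists of the points over the degenerate cusps. By adjunction these line bundles have degree $-K_X\cdot D_\alpha<0$. So $H^0(\nu_*\Theta/\kt_X)=0$, which gives the claim.

\emph{Step 2: $H^1(\Theta)$ embeds in $H^1(f_1^*L)\oplus H^1(f_2^*L)$.}
Let $R_\phi\subset\bar X$ be the reduced preimage of $B_\phi$. We claim that
\begin{equation}\label{seq}
0\to\Theta\xrightarrow{(df_1,df_2)}f_1^*L\oplus f_2^*L\to\bigoplus_{\phi\in\ks}f_2^*L|_{(d_\phi-1)R_\phi}\to0
\end{equation}
is exact, where the last map sends $(v_1,v_2)$ to $(v_2-\phi_*v_1)_\phi$.

The monomial substitutions in \eqref{charts} and $z_i=w_i^{r_i}$ induce isomorphisms on logarithmic differentials. So the first map is an isomorphism away from the $R_\phi$. Near $R_\phi=\{\sigma=0\}$, identify the two factors by $\phi$ and write $d=d_\phi$. Then $y=x+\sigma^d$ in case (a), and $y_1=(1+\sigma^d)x_1$ on a branch in case (b). The difference of the two pullbacks of the generator $\mathrm dx$, respectively $\mathrm dx_1/x_1$, of $L^{-1}$ is therefore a unit times $\sigma^{d-1}\mathrm d\sigma$. The first of these pullbacks and $\mathrm d\sigma$ form a basis of $\Theta^\vee$. This proves exactness.

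The normal bundle of $B_\phi$ is $\omega_{C_0}^{-1}$, so $\ko(d_\phi R_\phi)|_{R_\phi}=f_2^*L|_{R_\phi}$. The last term of \eqref{seq} is filtered by the line bundles $f_2^*L(-jR_\phi)|_{R_\phi}$ with $0\leq j\leq d_\phi-2$. On every component they have degree $(1-j/d_\phi)\deg f_2^*L<0$. So the last term has no sections, which gives the claim.

\emph{Step 3: for $\xi\in H^1(\kt_X)$ there are unique $\xi_i\in H^1(L)$ with $df_i(\xi)=f_i^*\xi_i$.}
Let $\bar X\xrightarrow{f}\Sigma\to\tilde C$ be the Stein factorisation of $f_i$, and denote pullbacks of $L$ to curves again by $L$. By semipositivity $H^0(L\otimes R^1f_*\ko)=0$. The Leray sequence then gives $df_i(\xi)=f^*\eta$ for a unique $\eta\in H^1(\Sigma,L)$.

If $f_i$ does not contract $D_\alpha$, the two branches of $X$ along it give two maps $D_\alpha\to\Sigma$. Both pull $\eta$ back to $df_i(\xi|_{D_\alpha})$. Now fix a component of $\tilde C$ and a Galois cover $P$ of it that dominates all components of $\Sigma$ and all such $D_\alpha$ above it. The lifts $j\colon P\to\Sigma$ correspond to the components of a general fibre of $X\to C_0$, and the lifts $P\to D_\alpha$ correspond to its nodes. This fibre is connected, so $j^*\eta\in H^1(P,L)$ is independent of $j$. It is therefore Galois invariant and comes from $\tilde C$. Since finite pullback is injective, $\eta$ comes from a unique class $\xi_i$ on $\tilde C$.

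\emph{Step 4: conclusion.}
By Steps 1 and 2, the map $\xi\mapsto(\xi_1,\xi_2)$ is injective. By \eqref{seq}, the class $\xi_2-\phi_*\xi_1$ vanishes on the finite cover $R_\phi$ of $\tilde C$, so it is zero for all $\phi\in\ks$. Taking $\phi=\mathrm{id}$ gives $\xi_1=\xi_2$, and the other $\phi$ show that this class is $H$-invariant.
\end{proof}

\subsection{The moduli space}
\begin{theo}\label{open}
The set $\Nbar$ is an irreducible component of $\Mbar$. If $X\in\Nbar$ has smooth normalisation, then $\Def_X$ is smooth of dimension $\dim T$, and $\Nbar$ is a neighbourhood of $[X]$ in $\Mbar$. If all surfaces in $\Nbar$ have smooth normalisation, then $\Nbar$ is a connected component of $\Mbar$.
\end{theo}

\begin{proof}
Let $X$ have smooth normalisation. By \eqref{ltg}, \eqref{dimT} and Lemmas \ref{T1} and \ref{H1}, the tangent space of $\Def_X$ has dimension at most $\dim T$.

A smooth projective surface has only countably many fibrations, since each is determined by the class of a fibre. A given curve occurs only finitely often in $\kc$. Hence the classifying map $T'\to\Def_X$ has discrete fibres over $T^*$. It follows that $\dim\Def_X\geq\dim T$, so $\Def_X$ is smooth of this dimension.

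For $X\in\gN$, the classifying map has discrete fibres and goes between manifolds of the same dimension, so it is open. Thus $\gN$ is open in $\gM$ and normal. It is connected by definition and closed in $\gM$ by Theorem \ref{structure}. So $\gN$ is an irreducible component of $\gM$, and $\Nbar$ is one of $\Mbar$.

Finally, if $X\in\Nbar$ has smooth normalisation, the germ $\Def_X/\Aut(X)$ is irreducible. So no other component passes through $[X]$.
\end{proof}

This completes the proof of (A) and (B). For a curve $C$, let $C^{(n)}\to C$ be the \'etale cover with group $H_1(C,\IZ/n)$.

\begin{cor}\label{pullback}
Let $N=|G|$ and $\hat C=(C^{(2)})^{(N)}$. Any connected component $\hat S$ of the pullback of $S$ to $\hat C\times\hat C$ is a very simple Galois Kodaira fibration. All its stable degenerations have smooth normalisation and singularities in \eqref{list}. The closure of its component is an irreducible and connected component of $\Mbar$.
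\end{cor}

\begin{proof}
The subgroup $\pi_1(\hat C)\subset\pi_1(C)$ is characteristic. So $\hat C\to C$ is Galois, with group $J$ say, and all automorphisms of $C$ lift. The new branch divisor is the disjoint union of the graphs of all lifts of elements of $\ks$. These lifts include $J$.

Let $G_0\subset G$ be generated by the inertia groups. Both factors of $\pi_1(C\times C)$ surject onto $G/G_0$, so this group is abelian and $S/G_0$ splits over $\hat C\times\hat C$. Hence $\hat S$ has group contained in $G_0$. On a fibre of $C\times C\to C$, the loops that avoid the branch points and are contractible in $C$ have monodromy all of $G_0$, and they lift to $\hat C$. So $\hat S$ has group $G_0$ and connected fibres.

Next, let $\gamma\subset C$ be an essential simple closed curve. Lifts of non-separating curves are non-separating. A separating curve has non-separating lifts to a double cover that is connected over both sides. So all lifts of $\gamma$ to $C^{(2)}$ are non-separating, and they have order $N$ in $H_1(C^{(2)},\IZ/N)$. Thus each component of the preimage of $\gamma$ in $\hat C$ has degree divisible by $N$ over $\gamma$.

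Now let $p$ be a node of a degeneration of $\hat C$. As $J$ acts freely on the smooth fibres, the stabiliser $J_p$ consists of rotations $(\zeta x_1,\zeta^{-1}x_2)$. A vanishing circle at $p$ covers an essential simple closed curve in the quotient by $J$ with degree $|J_p|$. Hence $J_p\supset\mu_N$.

The factors $\mu_N$ of each local group $A$ are generated by loops in a smooth fibre that rotate the coordinates at the nodes. Since $J_p\supset\mu_N$, such a loop maps to an $N$-th power in the quotient by $J\times J$. The covering is pulled back from this quotient, so the loop has trivial monodromy. Therefore the limit covering is \'etale off the branch divisor and has the form $s=\sigma^d$ along it. Theorem \ref{open} now applies.
\end{proof}

\section{A counterexample}\label{example}

\subsection{The construction}
Let $C'$ have genus $2$. Pullback to $C'^{(2)}$ kills $H^1(C',\IZ/2)$ and $H^2(C',\IZ/2)$. By the K\"unneth formula, the preimage of the diagonal in $C'^{(2)}\times C'^{(2)}$ is divisible by $2$. So it is the branch divisor of a double cover $S^0$.

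\begin{rem}
Already $S^0$ contradicts (R1). Pinch a separating curve of $C'$. The nodes of the limit of $C'^{(2)}$ have trivial stabilisers, so each line in $E$ meets $B$ exactly once. The loops around $\lambda=0$ and $\lambda=\infty$ then have different monodromy. At one of these two points $A'$ has index $2$, whereas smooth normalisation forces the index to be a square by Lemma \ref{smoothnorm}.
\end{rem}

To contradict both forms of (R2) we pass to a further cover and twist. Let $H$ be the central product of two Heisenberg groups modulo $4$. It has generators $a_1,b_1,a_2,b_2,c$ of order $4$ with
\[[a_1,b_1]=c,\qquad[a_2,b_2]=c^{-1},\]
and all other pairs of generators commute. It is a quotient of $\pi_1(C')$, and so defines \'etale covers $C\to C'^{(2)}\to C'$.

Every essential simple closed curve in $C'$ has order at least $4$ in $H$. For a non-separating curve this is visible in $H/\langle c\rangle=H_1(C',\IZ/4)$. A separating curve is a commutator $[a,b]$ with intersection number $a\cdot b=\pm1$. Its image is $c^j$ with $j\equiv a\cdot b\pmod 2$, which has order $4$.

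Cut $C'$ into two pairs of pants along curves in the homology classes $a_1$, $a_2$ and $a_1+a_2$. The image in $H$ of either pants group lies in $\langle a_1,a_2,c\rangle\cong(\IZ/4)^3$. It has two generators and surjects onto $(\IZ/4)^2$, so it is $(\IZ/4)^2$. Thus $C$ is cut into pieces of genus $3$ with $12$ boundary circles.

Mark a point on every circle, and join the $12$ marked points of each piece in pairs. The resulting cycle is dual to a class $\eta\in H^1(C,\IZ/2)$ with value $1$ on every circle. Let $S\to C\times C$ be the double cover whose monodromy is the pullback of that of $S^0$ plus $\pr_1^*\eta+\pr_2^*\eta$. It is a very simple Galois Kodaira fibration with $\ks=H$.

Each circle $\gamma$ has degree $2$ over its image in $C'^{(2)}$. So the loops $\gamma\times\{q\}$ and $\{q\}\times\gamma$ avoiding $B$ have trivial monodromy for the pullback of $S^0$, and non-trivial monodromy for $S$.

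\subsection{A deformation leaving the component}
\begin{theo}\label{counter}
For this double cover, $\Nbar$ contains a surface $X_0$ that has singular normalisation and is not a local complete intersection. Moreover $\Nbar$ is not open in $\Mbar$ at $[X_0]$.
\end{theo}

\begin{proof}
Let $X_0$ be the limit obtained by pinching the three curves. Choose components $C_1,C_2$ of $C_0$ over different pairs of pants. No graph has a component in $V=C_1\times C_2$, so $V$ is a component of $Y_0$ disjoint from $B$.

By Proposition \ref{family} and the choice of $\eta$, the reduced preimage $W\subset X_0$ of $V$ is a normal double cover branched along the $12+12$ fibres over the nodes. So $W=\{z^2=\delta\}$ in the total space of a line bundle $\Lambda=\Lambda_1\boxtimes\Lambda_2$, where $\deg\Lambda_i=6$ and $\delta$ is the equation of these fibres. In particular $W$ has $144$ singular points of type $A_1$.

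Over a pair of nodes in different $H$-orbits, $X_0$ is $\{u_1u_2=u_3u_4=0\}/\pm1$. This germ has embedding dimension $8$ and multiplicity $8$. A complete intersection surface germ of that embedding dimension has multiplicity at least $2^6$.

Let $X'$ be the union of the other components of $X_0$. The scheme $D=W\cap X'$ is reduced, because this holds in the charts $U_0$ and taking invariants is exact. So $D=\{z=\delta=0\}$, and $X_0$ is $W$ glued to $X'$ along $D$.

A line bundle of degree $6$ on a curve of genus $3$ is globally generated. So there is $h\in H^0(\Lambda)$ vanishing at none of the $144$ points. Put
\[W_\epsilon=\{z^2+\epsilon hz=\delta\}.\]
These surfaces form a flat family $\mathcal W\to\IA^1$ containing $D\times\IA^1$. Near each singular point of $W$ the family has the form $z(z+\epsilon)=xy$. Hence, for small $\epsilon\neq0$, the surface $W_\epsilon$ is smooth with Euler number $e(W)+144$.

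Glue $\mathcal W$ to $X'\times\IA^1$ along $D\times\IA^1$. The structure sheaf of the result is the kernel of the surjection
\[\ko_{\mathcal W}\oplus\ko_{X'\times\IA^1}\to\ko_{D\times\IA^1}.\]
So it is a flat deformation of $X_0$, with fibres $X_\epsilon=W_\epsilon\cup_DX'$. Away from $B$ the groups $A$ preserve the generator of $\omega_{U_0}$, so $X_0$ is Gorenstein along $W$. Elsewhere the deformation is trivial. It is therefore admissible, and $X_\epsilon$ is stable for small $\epsilon$.

For any surface in $\Nbar$, let $C^\circ$ be the smooth locus of the associated stable curve, so that $e(C^\circ)=e(C)$. By Theorem \ref{structure}, the smooth locus of the surface is a double cover of $C^\circ\times C^\circ$ branched along $|H|$ disjoint copies of $C^\circ$. Its Euler number is therefore $e(S)$. For small $\epsilon\neq0$, the smooth locus of $X_\epsilon$ has Euler number $e(S)+144$. Hence $X_\epsilon\notin\Nbar$.
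\end{proof}

\subsection{The vanishing hypothesis}
Theorem \ref{counter} disproves (R2) for cyclic covers. The next result shows that it also disproves the conditional form, and completes (D).

\begin{prop}
In this example, $\Ext^i(\Omega_Y,\kq)=0$ for $i=0,1$ and every boundary surface $X\to Y\to C_0\times C_0$.
\end{prop}

\begin{proof}
All nodes of $C_0$ have stabilisers of order at least $4$. So each line in $E$ meets $B$ in $m\geq4$ points. Each component of $\tilde C$ is a Galois cover of a curve of some genus $g'$, branched with orders at least $4$ at $n$ points, where $2g'-2+n>0$. Then also $2g'-2+\frac34n>0$, so the component has genus at least $2$.

Restrict the family $\kx$ to a general disc through $0$, and apply Corollary \ref{pullback} to its smooth fibres. After a base change we get a family with central fibre $\hat X\to\hat Y\to\hat C_0\times\hat C_0$, whose quotient by $J\times J$ is the original one. For the curves this follows from the uniqueness of stable limits. For $\ky$ it follows from \eqref{charts}, as $\lambda$ is a power of $\hat\lambda$, and for $\kx$ it follows from normality.

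Write $q\colon\hat Y\to Y$ and $\kappa\colon\hat C_0\to C_0$. The sheaf $\hat\kq$ of $\hat X\to\hat Y$ is a line bundle with $\hat\kq^{-2}=q^*\ko(B)$, and $\kq$ is a direct summand of $q_*\hat\kq$. The map $\pr_1^*\Omega_{C_0}\oplus\pr_2^*\Omega_{C_0}\to\Omega_Y$ has cokernel $\Omega_E$ and kernel supported on $E$. Since $q_*\hat\kq$ has no sections supported on $E$, it suffices to show that $\Ext^i(-,q_*\hat\kq)$ vanishes on $\Omega_E$ and on $\pr_j^*\Omega_{C_0}$ for $i\leq1$.

For $\Omega_E$ only $i=1$ is in question. By adjunction and Serre duality on $\hat Y$, the group is dual to
\[H^1(q^*\Omega_E\otimes\hat\kq^{-1}\otimes\omega_{\hat Y});\]
the higher derived pullbacks do not contribute, being supported on a curve. This sheaf is a line bundle on a thickening of the exceptional lines $\hat E$. On a line of degree $r$ over $E$ it has degree $r(m/2-2)\geq0$. The ideal of the line is generated by the four functions $\hat x_1,\hat x_2,\hat y_1,\hat y_2$. So the powers of this ideal filter our sheaf with globally generated quotients on $\IP^1$, and $H^1$ vanishes.

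The projection $\pr_j\colon Y\to C_0$ is flat, and $\hat f_j\colon\hat X\to\hat C_0$ is a flat family of connected nodal curves. Hence $\pr_{j*}\hat\kq=0$, and $\mathcal R=R^1\pr_{j*}\hat\kq$ is a direct summand of the vector bundle $R^1\hat f_{j*}\ko$. The groups in question are then $0$ for $i=0$ and $\Hom(\kappa^*\Omega_{C_0},\mathcal R)$ for $i=1$.

The dual of $R^1\hat f_{j*}\ko$ is nef on each normalised component of $\hat C_0$. Indeed, after a finite base change it is an extension of a trivial bundle by the corresponding bundle of the normalised family, to which semipositivity applies. A non-zero map $\kappa^*\Omega_{C_0}\to\mathcal R$ would give, on some normalised component, a non-zero map to $\mathcal R$ from the pullback of $\Omega_{\tilde C}$. That line bundle is ample because all genera are at least $2$, so there is no such map.
\end{proof}

\begin{rem}
The surfaces $X_\epsilon$ are reducible, and we do not claim that they can be smoothed. Is $\Nbar$ always a connected component of the closure of $\gM$ in $\Mbar$?
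\end{rem}

\end{document}
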